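\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\supp}{\mathop{\rm supp}}

\begin{document}

\title{Self-similar sets of non-synthesis in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct self-similar Cantor sets in the plane, of arbitrarily small
dimension, that fail spectral synthesis. They are generated by strongly
separated homotheties of ratio $1/q$, with $q$ an integer. The
corresponding sets in $\R^d$ have characteristic at least $d$, and the
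failure is detected by a pseudofunction. Within the families we
construct, synthesis fails for almost every parameter and holds for
every rational one.
\end{abstract}

\maketitle

\section{Introduction}\label{s_intro}

A closed set $E\subseteq\R^d$ satisfies spectral synthesis if every
pseudomeasure supported by $E$ annihilates the functions in the Fourier
algebra $A(\R^d)$ that vanish on $E$. L. Schwartz \cite{schwartz}
discovered that the sphere in $\R^3$ lacks this property, and
P. Malliavin \cite{malliavin} found such a set in every non-discrete
locally compact abelian group. In the plane, the circle satisfies
synthesis \cite{herz_circle}, although some smooth curves do not
\cite{domar}.

Self-similar sets are among the oldest test cases of the theory (see
\cite{ks}). C. Herz \cite{herz} proved synthesis for the middle third
Cantor set, and Y. Meyer \cite{meyer} did so for the Cantor set of
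constant ratio $1/\theta$, whenever $\theta>2$ is a Pisot number.
Their theorems leave the problem of whether self-similarity alone
guarantees synthesis. For the companion property of being a set of
uniqueness, arithmetic has been known to be decisive since the work of
R. Salem and A. Zygmund (see \cite{ks}, and \cite{ls}, \cite{vy} for
general self-similar subsets of the line). For synthesis, we know of no
self-similar counterexample in the published literature. The
constructions of Malliavin and of N. Th. Varopoulos \cite{var_tensor}
yield subsets of non-synthesis inside Cantor sets, but give no
self-similarity for these subsets.

We show here that the problem has a negative answer in the plane, and in
every higher dimension. The examples are attractors of finitely many
strongly separated homotheties with a common ratio $1/q$, where $q$ can
be any sufficiently large integer, and their Hausdorff dimension can be
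made arbitrarily small. The planar case has a difficulty of its own. By
the argument of Beurling and Pollard, a Lipschitz function cannot
witness the failure of synthesis for a compact null set in $\R^2$
(Remark \ref{r_bp}), so Schwartz's device of differentiating a measure
is unavailable. We do not settle the problem on the line; in particular,
the Cantor sets of constant ratio $1/\theta$, with $\theta$ not a Pisot
number, are not covered.

The paper is arranged in the following way. After fixing notation in
Section \ref{s_prel}, we show in Section \ref{s_syn} that a totally
disconnected self-similar set with ratio $1/q$ and rational translations
satisfies synthesis. This is a version of Herz's argument, and it shows
that the translations in our examples cannot all be rational.

Section \ref{s_non} contains the main result, Theorem \ref{th_main}.
For each $d\geq2$, it provides a self-similar Cantor set $E\subseteq\R^d$,
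a function $u\in A(\R^d)$ vanishing on $E$, and a pseudofunction
supported by $E$ that does not annihilate $u^{d-1}$. We begin with a
Cantor set on the line whose digits are sums of an integer and of one
of $B$ generic real numbers. The integer component of the $N$-th digit
is a function of norm at most about $B^{N/2}$ in the Fourier algebra,
while the generic components produce Fourier decay of nearly
$B^{-N/2}$ at frequency $q^N$. Following Varopoulos, we take
$u(x)=f(x_1)+\dots+f(x_d)$, where $f$ is a weighted sum of the integer
components. The norms of the $d$ summands add, whereas the $d$ decay
factors multiply, and this leaves room for a variant of Malliavin's
criterion (Proposition \ref{p_mall}). Finally, the equation $u=0$
describes an addition with bounded carries, and using the carries as
digits produces a self-similar set.

\section{Preliminaries}\label{s_prel}

We write $e(s)=e^{2\pi i s}$. The \emph{Fourier algebra} $A(\R^d)$
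consists of the functions
$$g(x)=\int_{\R^d}\hat g(t)e(t\cdot x)\,dt,\qquad \hat g\in L^1(\R^d),$$
with the norm $\|g\|_A=\|\hat g\|_1$. Its bounded linear functionals are
the \emph{pseudomeasures}. Each has the form
$$\langle S,g\rangle=\int_{\R^d}\hat g(t)\check S(t)\,dt$$
for a unique $\check S\in L^\infty(\R^d)$, and $S$ is a
\emph{pseudofunction} if $\check S\in C_0(\R^d)$. We regard $A(\T^d)$ as
the algebra of $\Z^d$-periodic functions $G$ on $\R^d$ with absolutely
convergent Fourier series, normed by $\|G\|=\sum_l|\hat G(l)|$. Its
elements are multipliers of $A(\R^d)$.

For a compact set $E\subseteq\R^d$, let $I(E)$ be the ideal of all
functions in $A(\R^d)$ that vanish on $E$, and let $J(E)$ be the closure
of the ideal of those that vanish on a neighbourhood of $E$. A
pseudomeasure is supported by $E$ precisely when it lies in the
annihilator $J(E)^\perp$. The set $E$ satisfies \emph{spectral
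synthesis} if $I(E)=J(E)$. Its \emph{characteristic} \cite{warner} is the
least $k\geq1$ such that $u^k\in J(E)$ for all $u\in I(E)$, and is
infinite if there is no such $k$. Thus synthesis means characteristic one.

Given an integer $q\geq2$ and a finite set $D\subseteq\R^d$ with at
least two elements, let
$$E(q,D)=\Big\{\sum_{k=1}^\infty q^{-k}a_k : a_k\in D\Big\}.$$
This is the attractor of the homotheties $x\mapsto(x+a)/q$, $a\in D$.
It is \emph{strongly separated} if its images under these maps are
pairwise disjoint or, equivalently, if distinct sequences $(a_k)$ have
distinct sums. In that case it is a Cantor set of Hausdorff dimension
$\log|D|/\log q$ \cite{hutchinson}.

We will twice use the following observation. If $Q\geq2$ and
$l_1,\dots,l_N$ are integers, $|l_k|<Q$ for all $k$, and some $l_k$ is
non-zero, then
\begin{equation}\label{eq_digits}
\Big|\sum_{k=1}^N l_kQ^{-k}\Big|\geq Q^{-N}.
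\end{equation}
Indeed, the sum lies in $Q^{-N}\Z$, and it is non-zero because the last
non-zero $l_k$ is not divisible by $Q$.

\section{Synthesis}\label{s_syn}

This section deals with rational translations. The proof follows the
method of Herz \cite{herz}, developed further by Meyer \cite{meyer}:
the set is mapped onto a finite subset of itself by means of a
periodic displacement.

\begin{theorem}\label{th_rat}
Let $q\geq2$ be an integer and $D\subseteq\Q^d$ be finite. If
$E=E(q,D)$ is totally disconnected then it satisfies spectral synthesis.
\end{theorem}
\begin{proof}
After a dilation, we may assume that $D\subseteq\Z^d$. For every
$N\geq1$ there is then a finite set $W_N\subseteq\Z^d$ with
\begin{equation}\label{eq_wn}
E=q^{-N}(W_N+E).
\end{equation}
Since $E$ is compact, each $z\in\R^d$ is the centre of an open ball
$U_z$, of radius less than $1/4$, such that
\begin{equation}\label{eq_ball}
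v\in\Z^d,\quad (U_z+v)\cap E\neq\emptyset
\quad\Longrightarrow\quad z+v\in E.
\end{equation}
Let $\pi:\R^d\to\T^d$ be the quotient map. The set $\pi(E)$ is a finite
union of compact zero-dimensional sets, and so is zero-dimensional. It
can therefore be partitioned into compact sets $V_1,\dots,V_m$ with
$V_j\subseteq\pi(U_{z_j})$, for suitable points $z_j$. Choose smooth
functions $\psi_j$, compactly supported in $U_{z_j}-z_j$, such that
$\sum_{v\in\Z^d}\psi_j(y-z_j-v)$ equals $1$ near $\pi^{-1}(V_j)$ and
$0$ near $\pi^{-1}(V_{j'})$ for $j'\neq j$. For $s\in\R^d$, set
$$G_s(y)=\sum_{j=1}^m\sum_{v\in\Z^d}
\psi_j(y-z_j-v)\,e\big(s\cdot(z_j+v-y)\big).$$
This function is periodic, and
$\hat G_s(l)=\sum_j e(-l\cdot z_j)\hat\psi_j(l+s)$. As the $\hat\psi_j$
are Schwartz functions, $\sup_s\|G_s\|<\infty$, and $\|G_s-G_0\|\to0$
as $s\to0$.

Let $u\in I(E)$, and define
$$u_N(x)=\int_{\R^d}\hat u(t)e(t\cdot x)G_{q^{-N}t}(q^Nx)\,dt,
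\qquad \tilde u_N(x)=u(x)G_0(q^Nx).$$
Expanding $G_s$ in its Fourier series, we see that both functions belong
to $A(\R^d)$ and that
$$\|u_N-\tilde u_N\|_A\leq\int_{\R^d}|\hat u(t)|\,\|G_{q^{-N}t}-G_0\|\,dt.$$
The right hand side tends to zero by dominated convergence.

Fix $x_0\in E$, and write $x_0=q^{-N}(w+y_0)$ with $w\in W_N$ and
$y_0\in E$. Let $j$ and $v\in\Z^d$ be such that $\pi(y_0)\in V_j$ and
$y_0\in U_{z_j}+v$. By (\ref{eq_ball}), the point $z=z_j+v$ is in $E$.
For $x$ near $x_0$ and all $s$, we have
$G_s(q^Nx)=e(s\cdot(w+z-q^Nx))$. For such $x$, therefore,
$\tilde u_N(x)=u(x)$ and, by (\ref{eq_wn}),
$$u_N(x)=u\big(q^{-N}(w+z)\big)=0.$$
The functions $u-\tilde u_N+u_N$ thus vanish near $E$. They converge to
$u$, and so $u\in J(E)$.
\end{proof}

\section{Non-synthesis}\label{s_non}

We now show that Theorem \ref{th_rat} fails for real translations as
soon as $d\geq2$. The first three subsections prepare the ingredients,
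and the sets are defined in the fourth.

\subsection{Level sets}
The following criterion rests on Malliavin's idea of composing a
derivative of the Dirac mass with a function from the Fourier algebra
(see \cite{malliavin} and \cite[Section 7.6]{rudin}). In the usual
hypothesis, the supremum over $t$ is taken before integrating in $\xi$.
We need to take it afterwards.

\begin{proposition}\label{p_mall}
Let $\mu$ be a compactly supported probability measure on $\R^d$, let
$u\in A(\R^d)$ be real valued and let $k\geq1$ be an integer. Set
$$H(t,\xi)=\int e\big(t\cdot x+\xi u(x)\big)\,d\mu(x),\qquad
h(t)=\int_\R(1+|\xi|)^k|H(t,\xi)|\,d\xi.$$
Suppose that $\sup_{t\in\R^d}h(t)<\infty$. Then there is a pseudomeasure
$S$ such that

(i) \ \ $\check S$ is continuous and $|\check S|\leq(2\pi)^kh$;

(ii) \ $S$ is supported by $L=\supp\mu\cap u^{-1}(0)$;

(iii) $\langle S,u^k\rangle=k!\int_\R H(0,\xi)\,d\xi$.
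\end{proposition}
\begin{proof}
Define $S$ by
$$\check S(t)=\int_\R(-2\pi i\xi)^kH(t,\xi)\,d\xi.$$
The bound in (i) is clear. If $\chi\in A(\R^d)$ equals $1$ on
$\supp\mu$, then $H(t,\xi)=\int\hat\chi(t')H(t+t',\xi)\,dt'$. By Fubini's
Theorem, $\check S(t)=\int\hat\chi(t')\check S(t+t')\,dt'$, and hence
$\check S$ is continuous.

For $g\in A(\R^d)$, let $\nu_g$ be the image of the measure $g\mu$ under
$u$. Then
$$H_g(\xi):=\int_\R e(\xi s)\,d\nu_g(s)=\int_{\R^d}\hat g(t)H(t,\xi)\,dt,$$
so that $\int(1+|\xi|)^k|H_g(\xi)|\,d\xi\leq\|g\|_A\sup h$. By Fourier
inversion, $\nu_g$ has the density
$\rho_g(s)=\int H_g(\xi)e(-\xi s)\,d\xi$, which is of class $C^k$. Another
application of Fubini's Theorem gives
\begin{equation}\label{eq_der}
\langle S,g\rangle=\rho_g^{(k)}(0).
\end{equation}
If $g$ vanishes near $L$, then $|u|$ is bounded away from zero on the
compact set $\supp g\cap\supp\mu$. Thus $\rho_g$ vanishes near $0$, and
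(ii) follows from (\ref{eq_der}).

Since $h(0)<\infty$, the image of $\mu$ under $u$ also has a density
$\rho$ of class $C^k$, with $\rho(0)=\int H(0,\xi)\,d\xi$. We have
$\rho_{u^k}(s)=s^k\rho(s)$, and (\ref{eq_der}) yields (iii).
\end{proof}

\subsection{Digits}
From now on, we fix integers $d$, $b$, $n$ and $q$ with
\begin{equation}\label{eq_par}
d\geq2,\qquad b\geq6d+2,\qquad n>(b+2)^{b+2},\qquad n^b\leq q\leq n^{b+1}.
\end{equation}
Here $(n+1)^b\leq2^bn^b\leq n^{b+1}$. Thus, for given $d$ and $b$, every
sufficiently large integer $q$ satisfies (\ref{eq_par}) with some $n$.
Set
$$B=n^{4d},\qquad \gamma=n^{2d+1},\qquad \tau=n^{2d-1},\qquad M=3d^2\gamma.$$
Since $n\geq32d^2$, we have
\begin{equation}\label{eq_rel}
q\geq8B(M+1),\qquad \gamma>3\sqrt B,\qquad \gamma^{d-1}=\tau^d/n.
\end{equation}
Our parameter space is the cube
$$\Omega=\big\{\alpha=(\alpha_0,\dots,\alpha_{B-1})\in\R^B :
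|B\alpha_j/q-j|\leq1/8\ \mbox{ for all } j\big\}.$$
For $\alpha\in\Omega$, let $K\subseteq\R$ be the compact set of all sums
\begin{equation}\label{eq_K}
x=\sum_{k=1}^\infty q^{-k}(\alpha_{j_k}+m_k),
\qquad j_k,m_k\in\Z,\quad 0\leq j_k<B,\quad |m_k|\leq M.
\end{equation}
For $0\leq j<B$ and $|m|\leq M$, write
$$K_{j,m}=q^{-1}(\alpha_j+m+K),\qquad
I_j=\Big[\frac{j-1/4}{B},\frac{j+1/4}{B}\Big].$$

By the first inequality in (\ref{eq_rel}), the map
$y\mapsto q^{-1}(\alpha_j+m+y)$ sends $[-1,1]$ into $I_j\subseteq[-1,1]$.
Hence $K\subseteq[-1,1]$ and $K_{j,m}\subseteq I_j$. It follows that $K$
has diameter less than one, and therefore that the sets $K_{j,m}$ are
pairwise disjoint, even modulo $\Z$. In particular, the expansion
(\ref{eq_K}) is unique, and $j_k=j_k(x)$ and $m_k=m_k(x)$ are continuous
functions on $K$.

\begin{lemma}\label{l_f}
For every $\alpha\in\Omega$, there is a real valued function $f\in A(\T)$
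such that
$$f(x)=\sum_{k=1}^\infty\gamma^{-k}m_k(x),\qquad x\in K.$$
\end{lemma}
\begin{proof}
The restrictions to $K$ of the elements of $A(\T)$ form a Banach algebra
under the quotient norm, which we denote by $\|\cdot\|_K$. Let $\beta_N$
be the supremum of the norms $\|\prod_{k=1}^N\varphi_k(j_k)\|_K$ over all
functions $\varphi_1,\dots,\varphi_N$ from $\{0,\dots,B-1\}$ to the closed
unit disc; thus $\beta_0=1$.

For $x\in K$ and $N\geq1$, the point
$y_N=\sum_{k\geq N}q^{N-1-k}(\alpha_{j_k}+m_k)$ lies in $K_{j_N,m_N}$.
As $q$ and the $m_k$ are integers,
$$y_N\equiv q^{N-1}x-\sum_{k<N}q^{N-1-k}\alpha_{j_k}\pmod1.$$
For $G\in A(\T)$, we therefore have
$$G(y_N)\prod_{k<N}\varphi_k(j_k)
=\sum_{l\in\Z}\hat G(l)\,e(lq^{N-1}x)
\prod_{k<N}\varphi_k(j_k)\,e(-lq^{N-1-k}\alpha_{j_k}).$$
Each product on the right is of the kind that defines $\beta_{N-1}$, and
so
\begin{equation}\label{eq_step}
\Big\|G(y_N)\prod_{k<N}\varphi_k(j_k)\Big\|_K\leq\beta_{N-1}\|G\|.
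\end{equation}

Given $\varphi_N$, let $G$ be the continuous periodic function that equals
$\varphi_N(j)$ on $I_j$ for each $j$, and is affine on the gaps between
these intervals. The gaps have length $1/(2B)$, so $|G|\leq1$ and
$|G'|\leq4B$. The Cauchy--Schwarz inequality and Parseval's identity,
applied separately to $|l|\leq B$ and to $|l|>B$, give
$$\|G\|\leq\sqrt{2B+1}+\frac{4B}{2\pi}\sqrt{\frac2B}\leq3\sqrt B.$$
Since $G(y_N)=\varphi_N(j_N)$, inequality (\ref{eq_step}) shows
inductively that $\beta_N\leq(3\sqrt B)^N$.

Now fix a smooth periodic function $F$ that equals $m$ on $K_{j,m}$, for
all $j$ and $m$. Then $m_N=F(y_N)$ and, by (\ref{eq_step}),
$$\|m_N\|_K\leq\|F\|(3\sqrt B)^{N-1}.$$
As $\gamma>3\sqrt B$, the series $\sum_k\gamma^{-k}m_k$ converges in
$\|\cdot\|_K$. We let $f$ be the real part of any element of $A(\T)$
extending its sum.
\end{proof}

\subsection{Decay}
For $t\in\R$, let $N(t)$ be the least integer $N\geq0$ with
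$|t|\leq q^N$. Set
$$P_\alpha(t)=\frac1B\sum_{j=0}^{B-1}e(t\alpha_j),\qquad
Z_\alpha(t)=\prod_{k=1}^\infty P_\alpha(tq^{-k}).$$
We estimate $Z_\alpha$ through high moments, a method that goes back to
Salem \cite{salem}.

\begin{lemma}\label{l_Z}
For Lebesgue almost every $\alpha\in\Omega$, there is a constant
$C_\alpha$ such that
\begin{equation}\label{eq_Z}
|Z_\alpha(t)|\leq C_\alpha\tau^{-N(t)},\qquad t\in\R.
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathbb P$ be the probability measure on $\R^B$ under which the
coordinates $\alpha_j$ are independent, with density
$(\sin\pi s)^2/(\pi s)^2$. It is equivalent to Lebesgue measure, and
$\mathbb E\,e(\lambda\alpha_j)=0$ whenever $|\lambda|\geq1$.

Let $p=b+2$, $N\geq1$ and $t\geq q^N$. Multiplying out, we obtain
$$\prod_{k=1}^N|P_\alpha(tq^{-k})|^{2p}
=B^{-2pN}\sum\ \prod_{j=0}^{B-1}
e\Big(t\alpha_j\sum_{k=1}^Nl_{j,k}q^{-k}\Big).$$
The outer sum runs over all ways of choosing, for each $k\leq N$, two
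$p$-tuples of elements of $\{0,\dots,B-1\}$, and $l_{j,k}$ is the number
of occurrences of $j$ in the first tuple minus that in the second. We
have $|l_{j,k}|\leq p<q$. By (\ref{eq_digits}), a term has expectation
zero unless all the $l_{j,k}$ vanish, that is, unless the two tuples are
rearrangements of each other for every $k$. There are at most
$(p!B^p)^N$ such terms. Since $|P_\alpha|\leq1$, it follows that
$\mathbb E|Z_\alpha(t)|^{2p}\leq(p/B)^{pN}$. By Markov's inequality and
(\ref{eq_par}),
$$\mathbb P\big(|Z_\alpha(t)|>\tau^{-N}\big)
\leq\Big(\frac{p\tau^2}{B}\Big)^{pN}
=\Big(\frac{p^p}{n^{2b+4}}\Big)^N\leq q^{-2N}n^{-N}.$$

The set $T_N=\tau^{-N}\Z\cap[q^N,q^{N+1}]$ has at most
$q^{N+1}\tau^N\leq q^{2N+1}$ elements. By the Borel--Cantelli Lemma,
almost every $\alpha$ satisfies $|Z_\alpha|\leq\tau^{-N}$ on $T_N$ for
all large $N$. If $\alpha\in\Omega$, then $Z_\alpha$ is the Fourier
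transform of a probability measure on $[-1,1]$, and so is Lipschitz with
constant $2\pi$. For almost every $\alpha\in\Omega$ and all large $N$, we
thus have $|Z_\alpha|\leq(1+2\pi)\tau^{-N}$ on $[q^N,q^{N+1}]$. As
$|Z_\alpha|$ is even and bounded by $1$, this proves (\ref{eq_Z}).
\end{proof}

The integer components of the digits will contribute the function
$$\Psi(t,\xi)=\prod_{k=1}^\infty
\big|\Delta(tq^{-k}+\xi\gamma^{-k})\big|^{2d},
\qquad\mbox{where }\ \Delta(s)=\frac1\gamma\sum_{m=0}^{\gamma-1}e(ms).$$

\begin{lemma}\label{l_Psi}
There is a constant $C_d$, depending only on $d$, such that
$$\int_\R(1+|\xi|)^{d-1}\Psi(t,\xi)\,d\xi\leq C_d\,\gamma^{(d-1)N(t)},
\qquad t\in\R.$$
\end{lemma}
\begin{proof}
Suppose first that $|t|\leq1$. For $y\in[0,1)$, let $\omega_k(y)$ be the
digits of $y$ in base $\gamma$, using the terminating expansion when
there is one. Put $X(y)=\sum_{k\geq1}\omega_k(y)q^{-k}$. Since
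$q\geq\gamma$, the function $X$ is non-decreasing and takes values in
$[0,1]$. The digits are independent and uniformly distributed, so
$$\prod_{k=1}^\infty\Delta(tq^{-k}+\xi\gamma^{-k})
=\int_0^1e(tX(y))\,e(\xi y)\,dy.$$
The total variation of $e(tX)$ is at most $2\pi$, and integration by
parts bounds the modulus of the integral by
$(2+2\pi)/(2\pi|\xi|)\leq2/|\xi|$. It is also at most $1$. Hence
\begin{equation}\label{eq_tail}
\Psi(t,\xi)\leq3^{2d}(1+|\xi|)^{-2d},\qquad |t|\leq1,\quad\xi\in\R.
\end{equation}

For general $t$, let $N=N(t)$ and
$R(\xi)=\prod_{k=1}^N|\Delta(tq^{-k}+\xi\gamma^{-k})|^2$. Since
$|\Delta|\leq1$, inequality (\ref{eq_tail}) gives
$$\Psi(t,\xi)\leq R(\xi)\Psi(tq^{-N},\xi\gamma^{-N})
\leq3^{2d}R(\xi)(1+|\xi|\gamma^{-N})^{-2d}.$$
The function $R$ has period $\gamma^N$. Moreover, $|\Delta|^2$ is a
trigonometric polynomial of degree $\gamma-1$ with constant term
$1/\gamma$, so (\ref{eq_digits}) shows that the constant term of $R$ is
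$\gamma^{-N}$. The integral of $R$ over any interval of length $\gamma^N$
is therefore $1$. Splitting $\R$ into the sets
$\{\xi : l\gamma^N\leq|\xi|<(l+1)\gamma^N\}$, $l\geq0$, we conclude that
$$\int_\R(1+|\xi|)^{d-1}\Psi(t,\xi)\,d\xi
\leq2\cdot3^{2d}\,\gamma^{(d-1)N}
\sum_{l=0}^\infty\frac{(l+2)^{d-1}}{(l+1)^{2d}},$$
and the last series converges.
\end{proof}

\subsection{The examples}
In the next definition, the integer $c$ stands for a carry in an
addition in base $\gamma$.

\begin{definition}\label{d_E}
For $\alpha\in\Omega$, let $D_\alpha\subseteq\R^d$ be the set of all
vectors
$$\Big(\alpha_{j_1}+\Big(1-\frac\gamma q\Big)c-\sum_{r=2}^dm_r,\ \
\alpha_{j_2}+m_2,\ \dots,\ \alpha_{j_d}+m_d\Big),$$
where $j_1,\dots,j_d$, $m_2,\dots,m_d$ and $c$ are integers with
$$0\leq j_r<B,\qquad |m_r|\leq d\gamma,\qquad |c|\leq d^2.$$
We set $E_\alpha=E(q,D_\alpha)$.
\end{definition}

\begin{theorem}\label{th_main}
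Let $d$, $b$, $n$ and $q$ satisfy (\ref{eq_par}).

(i) \ For every $\alpha\in\Omega$, the self-similar set
$E_\alpha\subseteq\R^d$ is strongly separated and has Hausdorff dimension
at most $6d^2/b$.

(ii) For almost every $\alpha\in\Omega$, there are a function
$u\in I(E_\alpha)$ and a pseudofunction $S\in J(E_\alpha)^\perp$ such that
$\langle S,u^{d-1}\rangle\neq0$. Moreover,
$\check S(t)=O\big(|t|^{-1/(d(b+1))}\big)$ as $|t|\to\infty$.
\end{theorem}
\begin{proof}
(i) Let $x=\sum_kq^{-k}a_k$, where $a_k\in D_\alpha$ is given by the
integers $j_{r,k}$ ($1\leq r\leq d$), $m_{r,k}$ ($2\leq r\leq d$) and
$c_k$. Put $c_0=0$, and define the integers $m_{1,k}$ by
\begin{equation}\label{eq_carry}
\sum_{r=1}^dm_{r,k}=c_k-\gamma c_{k-1},\qquad k\geq1.
\end{equation}
Then $|m_{1,k}|\leq d^2(1+\gamma)+(d-1)d\gamma\leq M$. Since
$$\sum_{k=1}^\infty q^{-k}\Big(1-\frac\gamma q\Big)c_k
=\sum_{k=1}^\infty q^{-k}(c_k-\gamma c_{k-1}),$$
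the coordinates of $x$ are
\begin{equation}\label{eq_coord}
x_r=\sum_{k=1}^\infty q^{-k}(\alpha_{j_{r,k}}+m_{r,k}),\qquad 1\leq r\leq d.
\end{equation}
Thus $E_\alpha\subseteq K^d$. By the uniqueness of the expansion
(\ref{eq_K}), the point $x$ determines all the $j_{r,k}$ and $m_{r,k}$,
and these determine the $c_k$ recursively through (\ref{eq_carry}).
Hence $E_\alpha$ is strongly separated. The dimension bound follows from
$q\geq n^b$ and
$$|D_\alpha|=B^d(2d\gamma+1)^{d-1}(2d^2+1)
\leq n^{4d^2+(2d+2)(d-1)+1}\leq n^{6d^2}.$$

(ii) Fix $\alpha\in\Omega$ satisfying (\ref{eq_Z}), and let $f$ be the
function from Lemma \ref{l_f}. Choose a real valued, smooth, compactly
supported function $\chi$ equal to $1$ on $[-1,1]^d$, and set
$$u(x)=\chi(x)\big(f(x_1)+\dots+f(x_d)\big).$$
Then $u$ is a real valued element of $A(\R^d)$. If $x\in E_\alpha$ then,
by (\ref{eq_carry}) and (\ref{eq_coord}),
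$$u(x)=\sum_{k=1}^\infty\gamma^{-k}(c_k-\gamma c_{k-1})
=\lim_{N\to\infty}\gamma^{-N}c_N=0.$$
Thus $u\in I(E_\alpha)$.

Let $\nu$ be the distribution of the sum (\ref{eq_K}) when all the $j_k$
and $m_k$ are chosen independently, as follows. Each $j_k$ is uniform on
$\{0,\dots,B-1\}$. Each $m_k$ is distributed as
$\omega_1+\dots+\omega_d-\omega_{d+1}-\dots-\omega_{2d}$, where the
$\omega_l$ are independent and uniform on $\{0,\dots,\gamma-1\}$. Then
$\mathbb E\,e(sm_k)=|\Delta(s)|^{2d}$, and
\begin{equation}\label{eq_supp}
\supp\nu\subseteq\{x\in K : |m_k(x)|\leq d(\gamma-1)\mbox{ for all }k\}.
\end{equation}
We will apply Proposition \ref{p_mall}, with exponent $d-1$, to $u$ and
the product $\mu$ of $d$ copies of $\nu$.

We claim that
\begin{equation}\label{eq_level}
\supp\mu\cap u^{-1}(0)\subseteq E_\alpha.
\end{equation}
Let $x$ belong to the left hand side. Put $j_{r,k}=j_k(x_r)$,
$m_{r,k}=m_k(x_r)$ and $s_k=\sum_{r=1}^dm_{r,k}$. By (\ref{eq_supp}),
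$|m_{r,k}|\leq d\gamma$ and $|s_k|\leq d^2(\gamma-1)$. Since
$\sum_k\gamma^{-k}s_k=u(x)=0$, we may define
$$c_k=\sum_{l=1}^k\gamma^{k-l}s_l=-\sum_{l=k+1}^\infty\gamma^{k-l}s_l.$$
The first expression shows that the $c_k$ are integers satisfying
(\ref{eq_carry}), and the second that $|c_k|\leq d^2$. The integers
$j_{r,k}$, $m_{r,k}$ ($r\geq2$) and $c_k$ therefore determine a sequence
in $D_\alpha$. By (\ref{eq_coord}), the corresponding point of $E_\alpha$
is $x$. This proves (\ref{eq_level}).

By independence, the function $H$ of Proposition \ref{p_mall} is
$$H(t,\xi)=\prod_{r=1}^d\int e\big(t_ry+\xi f(y)\big)\,d\nu(y)
=\prod_{r=1}^dZ_\alpha(t_r)\Psi(t_r,\xi).$$
Given $t\in\R^d$, let $\Sigma=N(t_1)+\dots+N(t_d)$, and choose an index
$r_0$ with $N(t_{r_0})\leq\Sigma/d$. We apply (\ref{eq_Z}) to all $d$
factors $Z_\alpha(t_r)$, apply Lemma \ref{l_Psi} to $\Psi(t_{r_0},\cdot)$,
and bound the remaining factors $\Psi(t_r,\cdot)$ by $1$. Using the last
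relation in (\ref{eq_rel}), we obtain
\begin{equation}\label{eq_h}
\int_\R(1+|\xi|)^{d-1}|H(t,\xi)|\,d\xi
\leq C_\alpha^dC_d\,\tau^{-\Sigma}\gamma^{(d-1)\Sigma/d}
=C_\alpha^dC_d\,n^{-\Sigma/d}.
\end{equation}
This is bounded in $t$. It is also $O\big(|t|^{-1/(d(b+1))}\big)$, because
$\max_r|t_r|\leq q^\Sigma\leq n^{(b+1)\Sigma}$.

Proposition \ref{p_mall} now provides a pseudofunction $S$ with the
stated decay, and $S\in J(E_\alpha)^\perp$ by (\ref{eq_level}). Finally,
$H(0,\xi)=\Psi(0,\xi)^d$ is continuous and non-negative, and equals $1$
at $\xi=0$. Therefore
$$\langle S,u^{d-1}\rangle=(d-1)!\int_\R H(0,\xi)\,d\xi>0.\qedhere$$
\end{proof}

\begin{corollary}\label{c_main}
Let $d\geq2$ and $\varepsilon>0$. For every sufficiently large integer
$q$, there is a strongly separated self-similar set
$E=E(q,D)\subseteq\R^d$, of Hausdorff dimension less than $\varepsilon$,
whose characteristic is at least $d$. In particular, $E$ fails spectral
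synthesis.
\end{corollary}
\begin{proof}
Fix $b\geq6d+2$ with $6d^2/b<\varepsilon$, and take $E=E_\alpha$ with
$\alpha$ as in Theorem \ref{th_main} (ii). Then $u\in I(E)$ and
$u^{d-1}\notin J(E)$. Since $J(E)$ is an ideal, it contains none of
$u,u^2,\dots,u^{d-1}$.
\end{proof}

By comparison, the characteristic of the unit sphere in $\R^d$ is the
integer part of $(d+1)/2$ \cite{var_spheres}. Since $S$ is a
pseudofunction, our sets also fail \emph{reduced} spectral synthesis in
the sense of \cite{stt}, which only asks that $I(E)^\perp$ and
$J(E)^\perp$ contain the same pseudofunctions.

Together, the two theorems show that synthesis of a self-similar set can
be both created and destroyed by arbitrarily small changes of the
translations.

\begin{corollary}\label{c_dich}
The set $E_\alpha$ satisfies spectral synthesis for every
$\alpha\in\Omega\cap\Q^B$, and fails it for almost every
$\alpha\in\Omega$.
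\end{corollary}
\begin{proof}
By Theorem \ref{th_main} (i), each $E_\alpha$ is totally disconnected. If
$\alpha\in\Q^B$ then $D_\alpha\subseteq\Q^d$, and Theorem \ref{th_rat}
applies. The second claim follows from Theorem \ref{th_main} (ii).
\end{proof}

\begin{remark}\label{r_bp}\rm
For $d=2$, the function $u$ cannot be Lipschitz. This is seen by the
Beurling--Pollard argument (see \cite{ks}). Let $E\subseteq\R^2$ be a
compact null set, $S\in J(E)^\perp$, and $g\in I(E)$ be Lipschitz.
Mollifying $S$ at scale $\delta$ gives a function $S_\delta$ supported in
the $\delta$-neighbourhood $E^\delta$ of $E$, and
$\|S_\delta\|_2=O(1/\delta)$ by Plancherel's Theorem. Since
$g=O(\delta)$ on $E^\delta$, we have
$\int gS_\delta=O(|E^\delta|^{1/2})$. Letting $\delta\to0$ gives
$\langle S,g\rangle=0$.
\end{remark}

\begin{remark}\rm
The estimate (\ref{eq_h}) uses $d$ decay factors to pay for $d-1$
derivatives. A single decay factor does not pay for one derivative,
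because $\tau<\sqrt B<\gamma$. The argument therefore gives no example on
the line, and we do not know whether every strongly separated
self-similar subset of $\R$ satisfies spectral synthesis.
\end{remark}

\end{document}
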